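\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Cayley's cubic surface and symplectic circle quotients]{Cayley's cubic surface and the weights of a linear symplectic circle quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the circle actions on $\C^3$ for which the leading Laurent coefficient of the Hilbert series of the symplectic quotient looks like that of an orbifold. Their weights are integer points on Cayley's cubic surface. We prove the strong form of Manin's conjecture for this surface: off the lines, the number of rational points of height at most $B$ is $B\,P(\log B)+O(B^{1-\eta})$, with $P$ of degree six and $\eta>0$. We also obtain such an expansion, of degree five, for points that are integral with respect to a node. It follows that the proportion of weight vectors of level at most $L$ satisfying the Diophantine condition of Herbig and Seaton is asymptotic to an explicit multiple of $(\log L)^7/L^2$, in place of the power law suggested by experiments.
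\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the question of how often a linear symplectic quotient can be mistaken for the quotient by a finite unitary group. Herbig and Seaton \cite{HS} compared the two through the Laurent expansions of their Hilbert series. For $\C^n/\Gamma$ the leading coefficient is $\gamma_0=1/|\Gamma|$. For an effective circle action on $\C^3$ whose weights have mixed signs and absolute values $\alpha_1,\alpha_2,\alpha_3>0$, they found
\[
 1/\gamma_0=\alpha_1+\alpha_2+\alpha_3-(1/\alpha_1+1/\alpha_2+1/\alpha_3)^{-1}.
\]
So $\gamma_0$ separates the symplectic quotient from all finite quotients unless
\begin{equation}\label{eq:egypt}
 \frac1{\alpha_1}+\frac1{\alpha_2}+\frac1{\alpha_3}=\frac1m\qquad\text{for some }m\in\N .
\end{equation}
These spaces are never graded regularly symplectomorphic to finite quotients \cite{HS2}, so \eqref{eq:egypt} describes exactly when the test fails. In \cite[Section 7]{HS}, the proportion $\mathcal P(L)$ of triples of level $\alpha_1+\alpha_2+\alpha_3\le L$ satisfying \eqref{eq:egypt} was computed up to $L=3130$. A power law with exponent near $-1.39$ was fitted, and the true behavior was left open.

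Equation \eqref{eq:egypt} defines Cayley's cubic surface, which has four nodes and nine lines. Let $N(B)$ count its rational points of height at most $B$ off the lines. The conjecture of Manin \cite{FMT} and Peyre \cite{Pey} predicts $N(B)\sim cB(\log B)^6$. Heath-Brown \cite{HB} proved that this is the order of magnitude, and Zhao \cite{Zhao} has very recently obtained the asymptotic formula. The strong form of the conjecture asks for
\begin{equation}\label{eq:strong}
 N(B)=B\,P(\log B)+O(B^{1-\eta})
\end{equation}
with a polynomial $P$ and some $\eta>0$. Formulas of this kind are known for certain cubic surfaces with worse singularities, such as the toric one \cite{dlB} and the one of type $E_6$ \cite{dlBBD}. As far as we know, none was available for Cayley's surface.

We prove \eqref{eq:strong} in Theorem \ref{thm:main}. The same theorem treats points that are integral with respect to a node, in the sense studied for other del Pezzo surfaces in \cite{DW}. This second count is the one that corresponds to effective circle actions. In Theorem \ref{thm:weights} we deduce expansions with a power saving for both counts of weight vectors. Our proof does not use \cite{Zhao}. We make no attempt to compute $\eta$ or the lower coefficients, and we do not treat actions on $\C^n$ for $n\ge4$.

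The coordinates on the universal torsor and the two ternary equations that we use are those of Heath-Brown \cite{HB}. The use of several conic bundles on one surface appears in \cite{Bro}; see also \cite{HBL}. The difficulty is that a power saving allows no range of the torsor variables to be discarded. Their logarithmic sizes fill a six-dimensional polytope. At every point of it but one, some conic bundle has many points in a typical fibre. At the remaining point, Poisson summation turns the problem into a count of complete graphs on four vertices with divisor functions as edge weights. There the familiar counting argument for quasirandom graphs \cite{CGW} gives the saving. On the boundary of the polytope we do not evaluate the main terms. We show only that they are invariant under translation along the faces, which suffices to produce a polynomial.

The paper is organized as follows. Section \ref{sec:background} fixes coordinates and records two counting lemmas. In Section \ref{sec:expansion} we state the main theorem and reduce it to an upper bound and to a statement about boxes. The upper bound is proved in Section \ref{sec:conics}, where the conic bundles are introduced. Section \ref{sec:ternary} counts points in their bases, and Section \ref{sec:boxes} proves the statement about boxes. We return to the weights in Section \ref{sec:weights}.

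\section{Background}\label{sec:background}

\subsection{Torsor coordinates}

Let $S\subset\PP^3$ be the surface
\[
 x_2x_3x_4+x_1x_3x_4+x_1x_2x_4+x_1x_2x_3=0,
\]
and let $U$ be the complement of its lines $x_i=x_j=0$ and $x_i+x_j=x_k+x_l=0$. Put $W=\{w\in\R^4:\sum w_i=0\}$, with measure $dw=dw_1dw_2dw_3$. Let $W^\circ$ be the subset where none of the seven forms $w_i$, $w_1+w_j$ vanishes. The map
\[
 X(w)=w_1w_2w_3w_4\,(w_1^{-1},w_2^{-1},w_3^{-1},w_4^{-1})
\]
is a bijection from $W^\circ$ onto the punctured cone over $U(\R)$.

For a primitive integer vector $w\in W^\circ$, let $a,b,c,a',b',c'$ be the greatest common divisors of the pairs $(w_1,w_2)$, $(w_1,w_3)$, $(w_1,w_4)$, $(w_3,w_4)$, $(w_2,w_4)$, $(w_2,w_3)$. A prime dividing three of the $w_i$ divides all four, so these numbers are pairwise coprime. Hence there are nonzero integers $y_i,v_j$ with
\begin{equation}\label{eq:torsor}
\begin{gathered}
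 w_1=y_1abc,\quad w_2=y_2ab'c',\quad w_3=y_3a'bc',\quad w_4=y_4a'b'c,\\
 w_1+w_2=aa'v_1,\quad w_1+w_3=bb'v_2,\quad w_1+w_4=cc'v_3 .
\end{gathered}
\end{equation}
We put $z=(a,a',b,b',c,c')$ and $Z=aa'bb'cc'$. Conversely, an integer solution of \eqref{eq:torsor} with $z>0$ and $w\in W^\circ$ arises in this way exactly when it is \emph{admissible}. This means that the entries of $z$ are pairwise coprime, the $y_i$ are pairwise coprime, and each $y_i$ is coprime to the three entries of $z$ that do not occur in $w_i$. In that case
\begin{equation}\label{eq:x}
 x=X(w)/Z=(y_2y_3y_4a'b'c',\ y_1y_3y_4a'bc,\ y_1y_2y_4ab'c,\ y_1y_2y_3abc')
\end{equation}
is primitive and $\gcd(x_2,x_3,x_4)=|y_1|$. Every primitive vector on the cone occurs exactly once. From \eqref{eq:torsor} we get
\begin{equation}\label{eq:linear}
\begin{aligned}
 y_1bc+y_2b'c'&=a'v_1,& y_3bc'+y_4b'c&=-av_1,\\
 y_1ac+y_3a'c'&=b'v_2,& y_2ac'+y_4a'c&=-bv_2,\\
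 y_1ab+y_4a'b'&=c'v_3,& y_2ab'+y_3a'b&=-cv_3,
\end{aligned}
\end{equation}
and the identity $(w_1+w_3)(w_1+w_4)=w_3w_4-w_1w_2$ gives
\begin{equation}\label{eq:quadratic}
 y_3y_4a'^2-y_1y_2a^2=v_2v_3 .
\end{equation}
Permuting the $w_i$ permutes the thirteen variables up to sign. We call a point \emph{square} if $x_1x_2x_3x_4$, or equivalently $y_1y_2y_3y_4$, is a square. Each $|y_i|$ is then a square.

\subsection{Sizes}

Regard the thirteen variables as functions on $\calT=\R_{>0}^6\times W^\circ$, and let $\calT(\Z)$ be the set of admissible integer points. We use the measure
\begin{equation}\label{eq:omega}
 d\omega=Z^{-2}dz\,dw=\frac{dz\,dy_1dy_2dy_3}{a'b'c}.
\end{equation}
Omitting $dy_1$ gives a measure $\omega_1$ on the subset $y_1=\pm1$.

Let $\xi\in\R^7$ act on $\calT$ by multiplying the entries of $z$ by $e^{\xi_1},\dots,e^{\xi_6}$ and $w$ by $h=e^{\xi_7}$. Each monomial in the variables is multiplied by a positive number, which we call its \emph{size} and denote by $[\,\cdot\,]$. Both $x$ and $\omega$ are multiplied by
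\[
 B=B(\xi)=h^3/[Z]=[v_1v_2v_3].
\]
Let $\calC$ be the polyhedral cone on which all thirteen sizes are at least $1$. By \eqref{eq:x}, $\log B$ is positive on $\calC\setminus\{0\}$. At a point $\xi_0\in\calC\setminus\{0\}$, the \emph{exponent} of a monomial is $\log[\,\cdot\,]/\log B$. A variable is \emph{small} if its exponent is zero and \emph{large} otherwise.

Let $R\ge2$. A smooth function on $\calT$, $W^\circ$ or $\R_{>0}^r$ is \emph{$R$-tame} if its derivatives of order $j$ are $O_j(R^{j+1})$ and, on its support, the thirteen variables, the seven forms or the $r$ coordinates have absolute values in $[1/R,R]$. \emph{Tame} means $R^{O(1)}$-tame. We write $Y\lesssim Y'$ if $Y\ll_\eps R^{O(1)}B^\eps Y'$ for every $\eps>0$, and $Y\approx Y'$ if this holds in both directions. In particular, integers of size $B^{O(1)}$ have $\lesssim1$ divisors.

\subsection{Two counting lemmas}

\begin{lemma}\label{lem:mean}
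Let $g=\prod_pg_p$ be a function on $\N^r$, where the $g_p$ are uniformly bounded and depend only on $p$-adic valuations. Suppose that, for all $p$ not dividing some $q_0\lesssim1$, we have $g_p=1+O(p^{-2})$ when $p\nmid n_1\cdots n_r$ and $g_p=1+O(p^{-1})$ when $p\,\|\,n_1\cdots n_r$. If $\Phi$ is tame and $1\le N_i\le B^{O(1)}$, then
\[
 \frac1{N_1\cdots N_r}\sum_ng(n)\Phi(n/N)-\prod_p\int_{\Z_p^r}g_p\cdot\int\Phi\ \lesssim\ (\min N_i)^{-1/3}.
\]
\end{lemma}

\begin{proof}
The Dirichlet series of $g$ is $\prod\zeta(s_i)$ times an Euler product. This product is holomorphic and $\lesssim1$ for $\re s_i\ge2/3$, and equals $\prod_p\int g_p$ at $(1,\dots,1)$. Apply Mellin inversion and move the contours one at a time.
\end{proof}

Recall that if a plane lattice has covolume $1/M$, then a symmetric convex set of area $A$ contains $O(1+MA)$ of its primitive vectors.

\begin{lemma}\label{lem:lattice}
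Let $\Lambda\subset\R^2$ have covolume $1/M$ and first minimum $\lambda\ge B^{-O(1)}$. For each prime $p$ dividing some $\Delta\le B^{O(1)}$, choose $\nu_p\le4$ lines in $\Lambda/p\Lambda$, and put $\nu_p=0$ for the other primes. Suppose $\varphi(0)=0$ and that $\varphi$ has Lipschitz constant $\lesssim1$ and is supported in $|u|\lesssim1$. The sum of $\varphi$ over the primitive vectors that avoid the chosen lines is
\[
 M\int\varphi\cdot\prod_p\frac{(p-1)(p+1-\nu_p)}{p^2},
\]
with an error $\lesssim1+\min(M,1/\lambda)$.
\end{lemma}

\begin{proof}
The bound $1+M$ is trivial. At $p\mid\Delta$, the required indicator function is $1$, minus the indicators of $\nu_p$ sublattices, plus $\nu_p-1$ times that of $p\Lambda$. So we have a combination, with coefficients of total size $\lesssim1$, of sums $\sum_{(j,\Delta)=1}\mu(j)\sum_{u\in j\Gamma}\varphi(u)$ with $\Gamma\subset\Lambda$. A reduced basis shows that the inner sum is $\int\varphi/\det(j\Gamma)$ with error $\lesssim1+1/(j\lambda)$. Only $j\lesssim1/\lambda$ contribute. Completing the sum over $j$ in the main term costs $\lesssim M\lambda\ll1/\lambda$.
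\end{proof}

\section{The number of points of bounded height}\label{sec:expansion}

Fix a norm on $\R^4$. The height $H$ of a rational point is the norm of a primitive integer representative. Let $\Omega$ be a nonempty union of connected components of $U(\R)$. Let $N(B)$ count the rational points of $\Omega$ with $H\le B$, and let $N_1(B)$ count those among them that are not square and satisfy $\gcd(x_2,x_3,x_4)=1$. Put
\begin{gather*}
 \tau(\Omega)=\tfrac32\vol\{w\in W^\circ: X(w)\text{ lies over }\Omega,\ \|X(w)\|\le1\},\\
 \fS=\prod_p\Big(1-\frac1p\Big)^7\Big(1+\frac7p+\frac1{p^2}\Big),\qquad
 \fS_1=\prod_p\Big(1-\frac1p\Big)^6\Big(1+\frac6p\Big).
\end{gather*}
Our main result is the following.

\begin{theorem}\label{thm:main}
There are an absolute constant $\eta>0$ and polynomials $P$ and $P_1$, of degrees $6$ and $5$, such that
\[
 N(B)=B\,P(\log B)+O(B^{1-\eta}),\qquad N_1(B)=B\,P_1(\log B)+O(B^{1-\eta}).
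\]
Their leading coefficients are $\fS\,\tau(\Omega)/1920$ and $\fS_1\tau(\Omega)/480$.
\end{theorem}

For $\Omega=U(\R)$ the first coefficient is Peyre's constant, $1/1920$ being the volume of the nef cone \cite{DJT}. By partial summation, the height zeta function of $U$ continues meromorphically to $\re s>1-\eta$, and its only pole there is one of order seven at $s=1$.

We deduce the theorem from two statements proved in Sections \ref{sec:conics} and \ref{sec:boxes}. The \emph{depth} of a point is $\max|w_i|$ divided by the least absolute value of the seven forms.

\begin{proposition}\label{prop:upper}
The number of points of $U(\Q)$ with height at most $B$ and depth at least $K\ge1$ is $O_\eps(B^{1+\eps}K^{-1/9})$.
\end{proposition}

Let $\varphi$ be an $R$-tame function on $\calT$ and let $\xi_0\in\calC\setminus\{0\}$. If $k$ assigns an integer to each variable that is small at $\xi_0$, put
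\[
 \calF_k(\xi)=B(\xi)^{-1}\sum\varphi(\xi^{-1}\mathbf p),
\]
where $\mathbf p$ runs over the non-square points of $\calT(\Z)$ at which the small variables take the values $k$.

\begin{theorem}\label{thm:box}
Each $\xi_0\in\calC\setminus\{0\}$ has a conical neighborhood on which, for some $\eta>0$,
\[
 \sum_k|\calF_k(\xi)-\calF_k(\xi')|\ll R^{O(1)}B^{-\eta}
\]
whenever $|\xi-\xi'|\le1$ and the small variables have the same sizes at $\xi$ and $\xi'$. Moreover:
\begin{enumerate}
\item For some $\xi_0$ with no small variables, $\calF(\xi)=\fS\int\varphi\,d\omega+O(R^{O(1)}B^{-\eta})$ on this neighborhood.
\item For some $\xi_0$ at which only $y_1$ is small, $\calF_1(\xi)+\calF_{-1}(\xi)=\fS_1\int\varphi\,d\omega_1+O(R^{O(1)}B^{-\eta})$ on the part of this neighborhood where $[y_1]=1$.
\end{enumerate}
\end{theorem}

\subsection{Integration over a cone}

\begin{lemma}\label{lem:cone}
Let $\mathcal K\subset\R^r$ be a polyhedral cone with nonempty interior, and let $\beta$ be a linear form that is positive on $\mathcal K\setminus\{0\}$. Let $\calF$ be smooth with $\calF(0)\ll E$. Suppose that each $\xi_0\in\mathcal K\setminus\{0\}$ has a conical neighborhood on which $\partial_u\calF$ and its derivatives of order less than $r$ are $O(Ee^{-\eta\beta})$, for all unit vectors $u$ parallel to the smallest face containing $\xi_0$. Then
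\[
 \int_{\mathcal K\cap\{\beta=L\}}\calF=P(L)+O(Ee^{-\eta L/2})\qquad(L\ge0)
\]
for a polynomial $P$ of degree at most $r-1$ with coefficients $O(E)$. The coefficient of $L^{r-1}$ is $\vol(\mathcal K\cap\{\beta=1\})$ times the limit of $\calF$ in any given interior direction.
\end{lemma}

\begin{proof}
Choose a point in the relative interior of each face. The corresponding barycentric subdivision consists of cones $\{\sum t_jb_j:t_j\ge0\}$, where $b_j$ is interior to the $j$-dimensional face of a complete flag. On such a cone, the fundamental theorem of calculus gives
\[
 \calF(t)=\int_{0\le t'\le t}d\nu(t'),\qquad \nu=\sum_{J\subset\{1,\dots,r\}}\partial_J\calF\,dt_J .
\]
Here $\partial_J=\prod_{j\in J}\partial/\partial t_j$, and the term $J$ is supported where $t_j=0$ for $j\notin J$. Consider a nonzero point of that support, and let $j\in J$ be the largest index with $t_j>0$. The smallest face of $\mathcal K$ containing this point contains $b_j$. By hypothesis and compactness, $\partial_J\calF\ll Ee^{-\eta\beta}$ on the support.

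The integral over the slice $\beta=L$ of this cone is $V\int(L-\beta)_+^{r-1}d\nu$, where $V$ is the volume of the slice $\beta=1$. Dropping the subscript $+$ costs $O(Ee^{-\eta L/2})$ and gives a polynomial. The total mass of $\nu$ is the limit of $\calF$ at $t=(T,\dots,T,T^2)$ as $T\to\infty$. These points tend in direction to $b_r$, which is an arbitrary interior point common to all the cones.
\end{proof}

\subsection{Smooth weights}

\begin{proposition}\label{prop:smooth}Let $f$ be a function on the cone over $U(\R)$ with $f\circ X$ $R$-tame. The sum over primitive vectors satisfies
\[
 \sum_xf(x/B)=B\,P_f(\log B)+O(R^{O(1)}B^{1-\eta}),
\]
where $\deg P_f\le6$ and the coefficient in degree $6$ is $\frac{\fS}{640}\int f\circ X$. For the sum over non-square vectors with $|y_1|=1$ the same holds with degree $5$ and coefficient $\frac{\fS_1}{160}\int f\circ X$.
\end{proposition}

\begin{proof}
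\emph{Non-square points.} Fix $\rho\in C_c^\infty(\R_{>0}^6)$ with $\int\rho\,dz/Z=1$, and put $\varphi=\rho(z)f(X(w)/Z)$. Then $\varphi$ is tame and $\int\varphi\,d\omega=\int f\circ X$. With $\calF=\sum_k\calF_k$, the non-square points contribute
\[
 B\int_{B(\xi)=B}\calF(\xi)\,d\xi_1\cdots d\xi_6 .
\]
Translate $\varphi$ by an interior point of $\calC$ so that all variables are at most $1$ in absolute value on its support. This multiplies $B$ by a constant $R^{O(1)}$ and makes $\calF$ vanish outside $\calC$.

Every derivative of $\calF$ is a function of the same kind for another tame $\varphi$, and is $\lesssim1$ by Proposition \ref{prop:upper}. Theorem \ref{thm:box} and Taylor's formula with step $B^{-\eta/2}$ therefore give the hypothesis of Lemma \ref{lem:cone}, with $E=R^{O(1)}$ and a smaller $\eta$. The slice of $\calC$ has volume $1/640$ by Appendix \ref{ap:volumes}.

\emph{Integral points.} We restrict $\xi$ to the hyperplane $[y_1]=1$ and $\calC$ to the corresponding facet. Take $\rho$ to be a function of $a,b,c,b',c'$ only, integrate over the logarithms of their five sizes, and multiply $\varphi$ by a cutoff equal to $1$ at $y_1=\pm1$. We have $d\omega_1=abc\,Z^{-2}dz\,dw_2dw_3$, and the substitution $(a',w_2,w_3)\mapsto Z^{-1/3}w$ gives $\int\varphi\,d\omega_1=3\int f\circ X$. The slice of the facet has volume $1/480$. The rest of the argument is unchanged.

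\emph{Square points.} Such a point is $(1:s_2s_3:s_1s_3:s_1s_2)$ for some $s\in\Q^3$, unique up to sign. The equation of $S$ becomes $t_1t_2t_3=1$ with $t_j=(1+s_j)/(1-s_j)$. Write $t_j=p_j/q_j$ in lowest terms, and put $\sigma_j=p_j+q_j$ and $\delta_j=p_j-q_j$. The point is represented by
\[
 \mathcal X=(\sigma_1\sigma_2\sigma_3,\ \sigma_1\delta_2\delta_3,\ \delta_1\sigma_2\delta_3,\ \delta_1\delta_2\sigma_3),
\]
and the four other monomials of this shape add up to zero. The content of $\mathcal X$ is $\prod\gcd(\sigma_j,\delta_j)$. Indeed, once these factors are removed, a prime dividing $\mathcal X$ would divide all but exactly one term of that vanishing sum.

The valuations of $(t_1,t_2,t_3)$ at a prime lie in the root lattice $A_2$, so they form a unique nonnegative combination of two adjacent roots. Thus $|p_j|=r_{j+1}r'_{j+2}$ and $|q_j|=r'_{j+1}r_{j+2}$, with indices modulo $3$. Here the $r_i$ are pairwise coprime, so are the $r_i'$, and $\gcd(r_i,r_i')=1$. The content is a power of $2$ that depends only on which of these numbers are even. So the square points contribute a finite combination of sums $\sum_rg(r)f(\mathcal X(r)/(\kappa B))$, with constants $\kappa$ and with $g$ as in Lemma \ref{lem:mean}.

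On the support we have $|t_j|\approx1$ and $\prod r_ir_i'\approx B$. Let the four-dimensional group of rescalings of the $r_i,r_i'$ that fix the $t_j$ play the role of $\R^7$, and take $\rho$ to be a function of $r_1,r_2,r_3$. Fixing the small variables and applying Lemma \ref{lem:mean} to the large ones gives the analogue of Theorem \ref{thm:box}. Lemma \ref{lem:cone} then yields a polynomial of degree at most $3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $D_j$ be the part of the cone over $\Omega$ where $2^{-j}\le\|x\|\le1$ and the depth is at most $2^j$. Mollifying gives functions $0\le f_j^-\le1_{D_j}\le f_j^+\le1$ that are $2^{O(j)}$-tame. We may arrange that $f_j^+-f_j^-$ and $f_{j+1}^--f_j^-$ are supported on points with $\|x\|\le2$ that have $\|x\|\ll2^{-j}$, or $|\|x\|-1|\ll2^{-j}$, or depth $\gg2^j$. If $f$ is one of these two differences, Proposition \ref{prop:upper} gives
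\[
 \int_{B_0}^{2B_0}\sum_x|f(x/B)|\,\frac{dB}{B^2}\ll B_0^\eps\,2^{-j/9}.
\]
Compare this with Proposition \ref{prop:smooth} for $\log B_0\in[Cj,Cj+1]$, where $C$ is a large constant. It follows that $P_f$ has coefficients $O(2^{-j/10})$. Hence $P_{f_j^-}$ and $P_{f_j^+}$ converge at this rate to a common limit $2P$.

Each point has two primitive representatives, so
\[
 \sum_xf_j^-(x/B)\le2N(B)\le\sum_xf_j^+(x/B)+O(B^{1+\eps}2^{-j/9}).
\]
Taking $2^j$ to be a small power of $B$ proves the expansion. The leading coefficient is $\frac12\cdot\frac{\fS}{640}\cdot\frac23\tau(\Omega)$. The proof for $N_1$ is the same. \qed

\section{Conic bundles}\label{sec:conics}

We use two conic bundles and their images under permutations of the indices. Each has eight \emph{base variables}, with absolute values $n_1,\dots,n_8$, and some \emph{linear fibre variables}:
\[
\begin{array}{c|c|c|c}
 &n_1,\dots,n_8&\text{linear fibre variables}&M\\ \hline
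 \iota=1&b,c,y_1,b',c',y_2,a',v_1&a,y_3,y_4,v_2,v_3&h[a^2/Z]\\
 \iota=2&y_1,y_2,a,y_3,y_4,a',v_2,v_3&b,b',c,c'&[Z/(aa')]/h
\end{array}
\]
For $\iota=2$, the remaining variable $v_1$ is quadratic in the fibre, and $M=[v_1]/[y_1y_2y_3y_4]^{1/2}$. By \eqref{eq:linear} and \eqref{eq:quadratic}, the base variables satisfy
\begin{equation}\label{eq:base}
 \sigma m+\sigma'm'=n_7n_8,\qquad m=n_1n_2n_3^\iota,\quad m'=n_4n_5n_6^\iota,
\end{equation}
with signs $\sigma,\sigma'$ that are constant on each component of $W^\circ$. A solution is \emph{admissible} if $\gcd(m,m')=\gcd(n_1,n_2)=\gcd(n_4,n_5)=1$. These conditions are equivalent to the coprimality conditions among the base variables, and they imply $\gcd(mm',n_7n_8)=1$. The \emph{pattern} of $n$ at $p$ is $S_p=\{i:p\mid n_i\}$.

\begin{lemma}\label{lem:fibre}
Fix an admissible base point. The integer solutions of \eqref{eq:linear} in the linear fibre variables form a lattice $\Lambda$ of rank two. Each of these variables maps $\Lambda$ onto $\Z$. Up to sign, their determinants on $\Lambda$ are
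\[
\begin{array}{llll}
 \iota=1:&(y_3,y_4)=v_1,&(a,y_3)=b'c,&(a,y_4)=bc',\\
 &(a,v_2)=a'cc',&(y_3,v_2)=y_1c^2,&(y_4,v_2)=y_2c'^2,\\
 &(a,v_3)=a'bb',&(y_3,v_3)=y_2b'^2,&(y_4,v_3)=y_1b^2,\\[3pt]
 \iota=2:&(c,c')=v_2,&(b',c')=y_1a,&(b,c)=y_2a,\\
 &(b,b')=v_3,&(b',c)=y_3a',&(b,c')=y_4a'.
\end{array}
\]
The remaining coprimality conditions say that the vector is primitive and avoids $\nu_p\le4$ lines in $\Lambda/p\Lambda$ for each $p\mid n_1\cdots n_8$. The number $\nu_p$ depends only on $S_p$, as does whether the kernel of a given linear fibre variable is among these lines. For $\iota=1$, we have $\nu_p=2$ if $S_p$ contains $3$ or $6$ or equals $\{7,8\}$, and $\nu_p=1$ for the other nonempty patterns.
\end{lemma}

\begin{proof}
For $\iota=1$, the equation $bc'y_3+b'cy_4+v_1a=0$ has coprime coefficients. It defines $\Lambda$ and gives the first row. Together with the base equation it gives $\sum w_i=0$, and hence the rest of \eqref{eq:linear}. Since $bv_2$ and $b'v_2$ are integers, so is $v_2$, and likewise $v_3$.

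For $\iota=2$, the second row of \eqref{eq:linear} gives $\sum w_i=0$, and with \eqref{eq:quadratic} it implies the third row. It is soluble for $b,b'$ exactly when $v_2\mid y_1ac+y_3a'c'$, because the determinant of the two congruences is $\pm v_2v_3$. This gives $(c,c')=v_2$.

In both cases the other determinants follow from \eqref{eq:linear}. Every variable occurs in two coprime determinants, so it is surjective.

The conditions still to be imposed are of two kinds. Either a fibre variable must be coprime to a base variable, or two of $a,y_3,y_4$, respectively of $b,b',c,c'$, must be coprime to each other. Two variables have the same kernel modulo $p$ exactly when $p$ divides their determinant. The remaining assertions can now be read off from the table.
\end{proof}

For each pair in the table we have $[\ell\ell']=M\,[(\ell,\ell')]$, and in both bundles
\begin{equation}\label{eq:MB}
 M\,[n_1\cdots n_6]=B .
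\end{equation}
By \eqref{eq:x}, $x$ is a quadratic function on $\Lambda$. The point of $U$ determines $m/m'$, which is $|w_1/w_2|$ or $|w_1w_2/(w_3w_4)|$. So it determines the base point up to $\lesssim1$ possibilities.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Restrict the entries of $z$ and the seven forms to dyadic intervals. There are $O(B^\eps)$ choices. In this proof, letters stand for orders of magnitude. Put $h=\max|w_i|$, $W_i=|w_i|/h$ and $U_j=|w_1+w_{j+1}|/h$. The two largest $W_i$ are $\asymp1$; call the others $s\ge t$. Then $H\asymp h^3s/Z$. The largest $U_j$ is $\asymp1$; call the smallest $u$. By symmetry we may assume that $U_1$ is the middle one. It suffices to bound the number of points by $B^\eps H(tu)^{1/9}$.

In \eqref{eq:base}, put $F=\max(m,m')$ and $\theta=n_7n_8/F$, so that $1/F\ll\theta\ll1$. The larger monomial contains a variable $\gg F^{1/4}$. Given the other five of $n_1,\dots,n_6$, this variable lies in an interval of relative length $O(\theta)$. By the divisor bound there are $\ll B^\eps n_1\cdots n_6\theta^{1/4}$ base points.

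Consider the first bundle, its image under $(13)(24)$, and the second bundle. Apart from $B^\eps$, the three bounds are
\[
 \beta_1=h^2W_1W_2a^{-2}\theta_1^{1/4},\qquad \beta_2=h^2W_3W_4a'^{-2}\theta_2^{1/4},\qquad \beta_3=h^4st\,aa'Z^{-2}\theta_3^{1/4}.
\]
Here $\theta_1=U_1/\max(W_1,W_2)$ and $\theta_3=U_2U_3/\max(W_1W_2,W_3W_4)\ll u/t$. Thus
\[
 \beta_1\beta_2\beta_3^2\ll H^4t^3s^{-1}(u/t)^{1/2}\ll H^4(tu)^{1/2},
\]
and some $\beta_i$ is $\ll H(tu)^{1/8}$. We count with that bundle.

By Lemma \ref{lem:fibre}, a fibre contains $O(1+M_i)$ points, where
\[
 M_1=ha^2Z^{-1}\min(W_3,W_4,u),\qquad M_3=Z/(haa'),
\]
and $M_2$ is symmetric to $M_1$. We have $\beta_3M_3\ll Ht(u/t)^{1/4}\le H(tu)^{1/4}$ and $\beta_1M_1\ll Hu/t$. If $W_3$ or $W_4$ is one of the two largest $W_i$, then $\beta_1M_1\ll Ht$. Otherwise $\theta_1\ll s$, and $\beta_1M_1\ll Hts^{-3/4}\le Ht^{1/4}$. In either case
\[
 \beta_1M_1\ll H(t^{1/4})^{8/9}(u/t)^{1/9}=H(tu)^{1/9}.
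\]
The same holds for $\beta_2M_2$, which completes the proof.
\end{proof}

\section{Two ternary equations}\label{sec:ternary}

In this section we count weighted solutions of \eqref{eq:base}. Let $N_i\approx B^{\lambda_i}$ be sizes with fixed exponents $\lambda_i\ge0$ and
\[
 N_1N_2N_3^\iota=N_4N_5N_6^\iota=N_7N_8=F .
\]
The small variables, those with $\lambda_i=0$, are given fixed values $\lesssim1$. A quantity is \emph{negligible} if it is $\lesssim B^{-\eta}$ for some $\eta>0$ depending only on the exponents.

We consider weights $G(n)=\prod_pG_p(S_p)$ on admissible solutions, where $0\le G_p\le1$. We assume that $G_p(\emptyset)=1+O(p^{-2})$ and $G_p(S)=1+O(p^{-1})$ for all $p$ not dividing some $q_0\lesssim1$. We enlarge $q_0$ so that it is divisible by twice the product of the small variables.

\begin{proposition}\label{prop:base}
Let $\Phi$ be tame on $\R_{>0}^8$. If $\iota=2$ and $n_1,n_2,n_4,n_5$ are all small, assume that $-\sigma\sigma'n_1n_2n_4n_5$ is not a square. Then
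\[
 \sum_nG(n)\Phi(n/N)=N_1\cdots N_6\,(\mathfrak c+\text{negligible}),
\]
where $\mathfrak c$ depends only on $G$, $\Phi$, the signs, and the values and sizes of the small variables.

Suppose $\iota=1$ and $G_p=(p-1)(p+1-\nu_p)/p^2$ with $\nu_p$ as in Lemma \ref{lem:fibre}. If no variable is small, then $\mathfrak c=\fS\int\Phi\,dt_1\cdots dt_7/t_7$, the integral being taken over the real solutions of \eqref{eq:base}. If only $n_3$ is small and $n_3=N_3=1$, the same holds with $\fS_1$ and without $dt_3$.
\end{proposition}

If $F\approx1$, all variables are small and there is nothing to prove. Otherwise we may assume $\lambda_7\le\lambda_8$, so that $N_7\lesssim F^{1/2}$ and $n_8$ is large. Eliminating $n_8$ turns $\Phi$ into a tame function $\Psi$ of the other variables. By the divisor bound there are $\lesssim N_1\cdots N_6$ solutions. We put $D=N_1N_2N_4N_5$ and let $K$ be a small power of $B$.

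\subsection{The generic case}

Suppose that $\iota=1$ or that $D$ has positive exponent. We use the mean value estimates
\begin{align}
 \sum_{r\le Q}\ \sideset{}{^*}\sum_{\chi\bmod r}|L(\tfrac12+it,\chi)|^8&\ll Q^{2+\eps}(1+|t|)^{O(1)},\label{eq:eighth}\\
 \sum_{r\le Q}\ \sideset{}{^*}\sum_{\substack{\chi\bmod r\\ \chi\text{ real}}}|L(\tfrac12+it,\chi)|^4&\ll Q^{1+\eps}(1+|t|)^{O(1)},\label{eq:fourth}
\end{align}
where the sums are over primitive nonprincipal characters. The first is due to Huxley \cite{Hux}, see \cite[Theorem 7.34]{IK}, and the second to Heath-Brown \cite[Theorem 2]{HBreal}. By Cauchy's formula they also hold on the line $\re s=\frac12+\eps$.

Let $S_p'$ be the pattern of $n_1,\dots,n_7$. Then $G(n)=\sum_{d\mid n_8}G(n;d)$, where $d$ is squarefree and
\[
 G(n;d)=\prod_{p\nmid d}G_p(S_p')\prod_{p\mid d}\big(G_p(S_p'\cup\{8\})-G_p(S_p')\big)\lesssim\frac1d .
\]
We put $G(n;d)=0$ unless $n_1,\dots,n_6$ satisfy the admissibility conditions and $\gcd(mm',n_7d)=1$. The terms $d>K$ contribute $\lesssim N_1\cdots N_6/K$. In the others, we detect the congruence $\sigma m+\sigma'm'\equiv0$ modulo $q=n_7d\lesssim KF^{1/2}$ by
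\[
 \frac1{\phi(q)}\sum_{\chi\bmod q}\chi(-\sigma\sigma')\chi(m)\overline\chi(m').
\]

Fix $n_7$, $d$ and $\chi$, and apply Mellin inversion in the large variables among $n_1,\dots,n_6$. The Dirichlet series that arises is $E(s)\prod L(s_i,\chi_i)$, where $\chi_1,\dots,\chi_6$ are the primitive characters inducing $\chi,\chi,\chi^\iota,\overline\chi,\overline\chi,\overline\chi^\iota$. Comparing Euler factors shows that $E(s)$ is holomorphic and $\lesssim1/d$ for $\re s_i\ge\frac12+\eps$.

If $\chi^\iota$ is nonprincipal, move every contour to $\re s_i=\frac12+\eps$ and bound the product of the $L$-values by $1+\sum|L(s_i,\chi_i)|^8$. A character modulo $q$ has $\lesssim1$ square roots, and $\sum_{q\le Q,\ r\mid q}1/\phi(q)\lesssim1/r$. So by \eqref{eq:eighth}, these characters contribute
\[
 \lesssim KF^{1/2}(N_1\cdots N_6)^{1/2}.
\]
Now $N_1\cdots N_6$ equals $F^2$ for $\iota=1$ and $FD^{1/2}$ for $\iota=2$. Relative to $N_1\cdots N_6$, the contribution is therefore $KF^{-1/2}$ or $KD^{-1/4}$.

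If $\iota=2$ and $\chi$ is real and nonprincipal, leave $s_3$ and $s_6$ on $\re s=1+\eps$ and move the other contours. By \eqref{eq:fourth}, the relative contribution is $\lesssim D^{-1/2}$.

For the principal characters, we extend the sum to all $d$ at a relative cost $\lesssim1/K$. This leaves $\sum g(n)\Psi(n/N)/n_7$, summed over the large variables among $n_1,\dots,n_7$ with no equation, where
\[
 g(n)=\sum_dG(n;d)\,\frac{n_7}{\phi(n_7d)} .
\]
This function satisfies the hypotheses of Lemma \ref{lem:mean}, and the first assertion follows.

For the explicit weight, put $u=1/p$. Then $g_p$ takes the following values:
\[
\begin{array}{c|c|c|c|c}
 S_p'&\emptyset&\{7\}&\{1\},\{2\},\{4\},\{5\}&\{3\},\{6\},\{1,3\},\{2,3\},\{4,6\},\{5,6\}\\ \hline
 g_p&1-2u^2&1-u^2&1-u&(1-u)^2
\end{array}
\]
It vanishes on all other patterns. Its mean is
\[
 (1-u)^7\big(1-2u^2+u(1+u)+4u+2u(1-u)+4u^2\big)=(1-u)^7(1+7u+u^2).
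\]
If $n_3=1$, the patterns containing $3$ disappear, and the mean is
\[
 (1-u)^6\big(1-2u^2+u(1+u)+4u+u(1-u)+2u^2\big)=(1-u)^6(1+6u).
\]

\subsection{The degenerate case}

Suppose that $\iota=2$ and $D\approx1$. Then $N_3\approx N_6\approx F^{1/2}$. The left side of \eqref{eq:base} is a fixed quadratic form $Q(n_3,n_6)$ with coefficients $\lesssim1$, and it is anisotropic by hypothesis.

Fix $q=n_7$. For a primitive vector $(n_3,n_6)$, the weight $G$ times the indicator of $q\mid Q$ is a product $\prod_pg_p$ of functions on $\PP^1(\Z_p)$. For $p\nmid q_0$, the factor $G_p(S_p)$ changes by $O(1/p)$ when $p\mid n_3n_6n_8$. Expanding these changes writes the weight as a sum over squarefree $d\mid n_3n_6n_8$. The term $d$ is $\lesssim1/d$ and depends only on the class of $(n_3,n_6)$ in $\PP^1(\Z/qdq_0)$. As before, we may discard $d>K$.

The form $Q$ has $\lesssim1$ zeros in $\PP^1(\Z/q)$, so $\lesssim d$ classes occur. Each class consists of the primitive vectors of $\Z^2$ in a sublattice $\Gamma$ with cyclic quotient of order $qdq_0$. These are the primitive vectors of $\Gamma$ that avoid one line in $\Gamma/p\Gamma$ for each $p\mid qdq_0$. On $\Gamma\setminus\{0\}$, the form $Q$ takes nonzero values divisible by $q$, so the first minimum of $\Gamma$ is $\gtrsim q^{1/2}$. By Lemma \ref{lem:lattice}, each class contributes $6/\pi^2$ times the integral of $\Psi$, divided by $|\PP^1(\Z/qdq_0)|$, with an error $\lesssim(F/q)^{1/2}$. The total error is $\lesssim KF^{3/4}$, whereas $N_1\cdots N_6\approx F$.

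Completing the sum over $d$ has relative cost $\lesssim1/K$. The main term becomes
\[
 \frac6{\pi^2}N_3N_6\sum_q\mathfrak m(q)\iint\Psi\,dt_3dt_6,\qquad \mathfrak m(q)=\prod_p\int_{\PP^1(\Z_p)}g_p,
\]
where $\PP^1(\Z_p)$ carries the invariant probability measure. If $n_7$ is small, we are done. Otherwise let $\chi$ be the nonprincipal quadratic character attached to $Q$. For $p\nmid q_0$, the local factor of $q\,\mathfrak m(q)$ is $1+O(p^{-2})$ if $p\nmid q$, is $(1+\chi(p))(1+O(1/p))$ if $p\,\|\,q$, and is always bounded. So the Dirichlet series of $q\,\mathfrak m(q)$ is $\zeta(s)L(s,\chi)E(s)$, with $E$ holomorphic and $\lesssim1$ for $\re s\ge2/3$. Mellin inversion shows that the sum over $q$ is a constant independent of $N_7$, up to an error $\lesssim N_7^{-1/3}$. This proves Proposition \ref{prop:base}. \qed

\section{Points in a box}\label{sec:boxes}

We now prove Theorem \ref{thm:box}. Given $\delta>0$, choose the neighborhood of $\xi_0$ so that every size is within a factor $B^\delta$ of $B$ raised to its exponent, and replace $R$ by $RB^\delta$. Only $\lesssim1$ values of $k$ then occur. It suffices to show that each difference is negligible, with constants in the exponents that do not depend on $\delta$, and then to take $\delta$ small. By Proposition \ref{prop:upper}, we may assume that $R$ is less than any prescribed power of $B$. We may also assume that $\varphi$ is supported over one component of $W^\circ$.

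If some $y_i$ is large, the square points can be ignored. To see this, permute the indices so that $[v_1]\ge B^{1/3}$, use the second bundle, and put $D=[y_1y_2y_3y_4]$. By \eqref{eq:MB} there are $\lesssim BM^{-1}D^{-1/2}$ square base points, each carrying $\lesssim1+M$ points. The total is $\lesssim B/[v_1]+BD^{-1/2}$.

Let $M'$, $M''$ and $M'''$ be the values of $M$ for the first bundle, its image under $(13)(24)$, and the second bundle. Then
\begin{equation}\label{eq:cover}
 M'M''(M''')^2=1 .
\end{equation}
So if $M$ has positive exponent for none of the bundles, it has exponent zero for all of them. This forces every entry of $z$ to have exponent $1/6$. We call this the \emph{central case}.

\subsection{The noncentral case}

Choose a bundle for which $M$ has positive exponent. If all $y_i$ are small, we choose the second bundle with $v_1$ large; the values $k$ then determine whether a point is square, and we may assume it is not. For $\iota=2$, the variable $v_1$ is large because $[v_1]\gtrsim M$. At most one linear fibre variable is small, since $[\ell\ell']\gtrsim M$ for any two of them. For the pair $v_2,v_3$ this follows from \eqref{eq:quadratic}.

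We claim that
\begin{equation}\label{eq:reduce}
 \calF_k(\xi)=\frac MB\sum_nG(n)\Phi(n/N)+\text{negligible},
\end{equation}
where $n$ runs over the base, $G$ is as in Section \ref{sec:ternary}, and $\Phi$ is tame. Both $G$ and $\Phi$ depend only on $\varphi$ and on the values and sizes of the small variables. There are $\lesssim B/M$ base points.

Suppose first that a linear fibre variable $\ell$ is small, with value $k_\ell$. The vectors of $\Lambda$ with $\ell=k_\ell$ form an arithmetic progression. At $p\nmid k_\ell$, each excluded line other than $\ker\ell$ removes one residue class. At $p\mid k_\ell$, one class or all classes are removed. By Lemma \ref{lem:fibre}, the resulting densities $G_p$ depend only on $S_p$. Inclusion--exclusion gives $MG(n)\Phi(n/N)$ with error $\lesssim1$, where $\Phi$ is $1/[\ell]$ times the integral of $\varphi$ along the line. This proves \eqref{eq:reduce} in this case.

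Now suppose that no fibre variable is small. As coordinates on the fibre, use a pair from Lemma \ref{lem:fibre}, each divided by its size. Then $\Lambda$ has covolume $\approx1/M$, and its first minimum satisfies $\lambda\lesssim M^{-1/2}$. Lemma \ref{lem:lattice} gives the main term in \eqref{eq:reduce}, with $\Phi$ the integral of $\varphi$ over the fibre. It remains to sum $\min(M,1/\lambda)$ over the base. Let $u$ be a shortest vector of $\Lambda$. There are three possibilities.

\begin{enumerate}
\item A linear fibre variable $\ell$ vanishes at $u$. Since $\ell$ is surjective and $u$ is primitive, we have $|\ell'(u)|=|(\ell,\ell')|$. So $1/\lambda\lesssim M/[\ell]$, and these base points contribute $\lesssim B/[\ell]$.

\item We have $\iota=2$, no linear fibre variable vanishes at $u$, and $v_1(u)=0$. The first row of \eqref{eq:linear} then shows that $y_1y_2y_3y_4$ is a square. Such base points either do not occur or make up a negligible proportion.

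\item No variable vanishes at $u$. Then \eqref{eq:x} gives a point of $U(\Q)$ of height $\lesssim\lambda^2B$, and this point determines the base point up to $\lesssim1$ choices. By Proposition \ref{prop:upper}, a dyadic range of $\lambda$ contains $\lesssim\lambda^2B$ such base points. They contribute $\lesssim BM^{-1/2}$ in all.
\end{enumerate}

This proves \eqref{eq:reduce}. By Proposition \ref{prop:base} and \eqref{eq:MB}, we get $\calF_k(\xi)=\mathfrak c+\text{negligible}$, with the same $\mathfrak c$ for $\xi$ and $\xi'$.

To obtain statements (1) and (2) of the theorem, give $a,b,c$ the exponent $1/5$ and $a',b',c'$ the exponent $1/15$. Then $y_1$ is the only small variable, and $M$ has exponent $1/5$ for the first bundle. At nearby interior points of $\calC$, the exponent of $M$ is still positive. In both situations, the explicit part of Proposition \ref{prop:base} applies. The fibre measure is $da\,dy_3/(b'c)$. Its product with the base measure is $\omega$, respectively $\omega_1$, by \eqref{eq:omega}.

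\subsection{The central case}

Here all variables are large, so we include the square points. Index the entries of $z$ by $\alpha$. We have $[z_\alpha]\approx B^{1/6}$, $[Z]\approx B$ and $T:=[Z]/h\approx B^{1/3}$.

Suppose $z_\alpha$ belongs to the pair $(w_i,w_j)$, and let $\{k,l\}$ be the complementary pair of indices. For $t$ in the dual lattice $\Z^4/\Z(1,1,1,1)$ of $W\cap\Z^4$, put $t_\alpha=t_k-t_l$. For pairwise coprime integers $m_\alpha$ with product $\Pi$, let $\Lambda_m\subset W\cap\Z^4$ be defined by $m_\alpha\mid w_i,w_j$ for all $\alpha$. It has index $\Pi^2$. Modulo $m_\alpha$ it is spanned by the difference of the $k$th and $l$th unit vectors, so its dual is
\begin{equation}\label{eq:dual}
 \Pi^{-1}\{t:\ m_\alpha\mid t_\alpha\text{ for all }\alpha\}.
\end{equation}

\emph{Step 1: M\"obius inversion.} For primitive $w$,
\[
 \varphi\Big(\frac{z(w)}{[z]},\frac wh\Big)=\sum_{m_\alpha\mid z_\alpha(w)}\ \sum_{d_\alpha\mid m_\alpha}\prod_\alpha\mu(d_\alpha)\cdot\varphi\Big(\frac m{d[z]},\frac wh\Big),
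\]
and the $m_\alpha$ are pairwise coprime. If some $d_\alpha>K$, then $w$ gives a point of height $\lesssim B/K$. So such terms contribute $\lesssim B/K$.

Keeping the $m_\alpha$ coprime, we next detect primitivity by $\sum_{j\mid w}\mu(j)$. If $w=gw'$ with $w'$ primitive, then $Z(w')\ge\Pi/g$, so $w'$ gives a point of height $\lesssim B/g^2$. Hence the terms $j>K$ also contribute $\lesssim B/K$.

Now fix $d$, $j$ and the numbers $\gcd(m_\alpha,j)$. Divide $m_\alpha$ by $\gcd(m_\alpha,j)$ and $w$ by $j$. We are left with $K^{O(1)}$ sums
\[
 \Sigma=\sum_{m\text{ pairwise coprime}}\ \prod_\alpha\psi_\alpha(m_\alpha)\sum_{w\in\Lambda_m}\varphi_1\Big(\frac m{[z]},\frac wh\Big).
\]
Here $\varphi_1$ is $(RK)^{O(1)}$-tame, and $\psi_\alpha\in\{0,1\}$ depends only on valuations at the primes dividing $jd_\alpha$. We use the same small power $K$ of $B$ for $\xi$ and $\xi'$. It therefore suffices to absorb $K$ into $R$ and to show that $\Sigma/B$ is a constant plus a negligible quantity.

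\emph{Step 2: Poisson summation.} Let $\widehat\varphi_1$ be the Fourier transform in $w$, and put $\Psi(z,\tau)=Z^{-2}\widehat\varphi_1(z,\tau/Z)$. By \eqref{eq:dual},
\[
 \Sigma=\frac B{[Z]}\sum_t\ \sum_{\substack{m\text{ pairwise coprime}\\ m_\alpha\mid t_\alpha}}\ \prod_\alpha\psi_\alpha(m_\alpha)\,\Psi\Big(\frac m{[z]},\frac tT\Big).
\]
By rapid decay, we may restrict to $|t_\alpha|\le T'$ for some $T'\approx T$. By Lemma \ref{lem:mean}, the term $t=0$ is $B$ times a constant plus a negligible quantity.

Suppose $t\ne0$ but some $t_\alpha=0$. The coordinates of $t$ then coincide according to a partition of type $(2,1,1)$, $(2,2)$ or $(3,1)$. By the divisor bound, the numbers of such pairs $(t,m)$ are $\lesssim T^2B^{1/6}$, $TB^{1/3}$ and $TB^{1/2}$ respectively. All three are $\lesssim B^{5/6}$.

It remains to save a power of $B$ over the trivial bound $T^3\approx B$ in the sum over those $t$ with all $t_\alpha\ne0$.

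\emph{Step 3: separation of variables.} Remove the fifteen coprimality conditions by M\"obius inversion. Any two of the $t_\alpha$ are part of a system of integer coordinates. So the number of $t$ with two nonzero $t_\alpha$ divisible by a given integer $g$ is $\lesssim T^3/g^2$. We may therefore truncate the new variables at $K_1$, at a cost $\lesssim T^3/K_1$.

Next, write $\Psi(z,\tau)$ as a Fourier integral in $z$. The frequencies are essentially $\lesssim1$. We are reduced to $K_1^{15}$ averages of sums
\begin{equation}\label{eq:K4}
 \sum_{t:\ 0<|t_\alpha|\le T'}\Theta(t/T)\prod_\alpha f_\alpha(t_\alpha),\qquad f_\alpha(n)=\sum_{m\mid n}\psi_\alpha(m).
\end{equation}
The new coefficients satisfy $|\psi_\alpha|\le1$ and are supported on $m\approx B^{1/6}$. The function $\Theta$ decays rapidly. Its Fourier transform is $\lesssim1$ and is supported on $|w|\approx1$, and in particular away from $0$.

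\emph{Step 4: the counting argument.} In terms of Ramanujan sums,
\[
 f_\alpha(n)=\sum_q\gamma_qc_q(n),\qquad \gamma_q=\sum_{q\mid m}\frac{\psi_\alpha(m)}m\lesssim\frac1q,
\]
and only $q\lesssim B^{1/6}$ occur. Let $f_\alpha^\sharp$ be the part with $q\le Q=B^{1/100}$, and let $f_\alpha^\flat$ be the rest. Since $|c_q(n)|\le\gcd(q,n)$, all these functions are $\lesssim1$ for $0<|n|\le T'$.

The reduced fractions with denominators in $(Q',2Q']$ are spaced at least $1/(4Q'^2)$ apart. Summing geometric series, we obtain
\begin{equation}\label{eq:minor}
 \sup_\theta\Big|\sum_{0<|n|\le T'}f_\alpha^\flat(n)e^{2\pi in\theta}\Big|\lesssim\max_{Q\le Q'\lesssim B^{1/6}}\frac{T+Q'^2}{Q'}\lesssim\frac TQ .
\end{equation}

Replace the six functions $f_\alpha$ in \eqref{eq:K4} by $f_\alpha^\sharp$, one at a time. Each error contains a factor such as $f^\flat(t_1-t_2)$. Write $\Theta$ as a Fourier integral, normalize $t_4=0$ and fix $t_3$. The other factors then form a product of a function of $t_1$ and a function of $t_2$, each $\lesssim1$. By Parseval's identity and \eqref{eq:minor}, the sum over $t_1,t_2$ is $\lesssim T^2/Q$. So each error is $\lesssim T^3/Q$.

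In the term $\prod f_\alpha^\sharp$, we restore all $t$ at a cost $\lesssim T^2Q^6$. This product is a combination of additive characters of order at most $Q^6$. By Poisson summation, each of them contributes values of the Fourier transform of $\Theta$ at $0$ or at points of length $\gg T/Q^6$. All these values vanish.

Thus \eqref{eq:K4} is $\lesssim T^3/Q$. Taking $K_1=Q^{1/16}$ gives the required saving and completes the proof of Theorem \ref{thm:box}. \qed

\section{Diophantine conditions on the weights}\label{sec:weights}

Let $\mathcal A(L)$ be the number of triples of positive integers of level at most $L$ that satisfy \eqref{eq:egypt}, so that $\mathcal P(L)=\mathcal A(L)/\binom L3$. Let $\mathcal A_1(L)$ count those with $\gcd(\alpha_1,\alpha_2,\alpha_3)=1$, which correspond to effective actions. Write $\chi_{-3}$ for the nontrivial character modulo $3$.

\begin{theorem}\label{thm:weights}
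There are $\eta>0$ and polynomials $Q$ and $Q_1$, of degrees $7$ and $5$, such that
\[
 \mathcal A(L)=L\,Q(\log L)+O(L^{1-\eta}),\qquad \mathcal A_1(L)=L\,Q_1(\log L)+O(L^{1-\eta}).
\]
Their leading coefficients are $\fS\,L(2,\chi_{-3})/4480$ and $\fS_1L(2,\chi_{-3})/160$. In particular,
\[
 \mathcal P(L)\sim\frac{3\,\fS\,L(2,\chi_{-3})}{2240}\cdot\frac{(\log L)^7}{L^2}.
\]
\end{theorem}

\begin{proof}
Put $x=(-m,\alpha_1,\alpha_2,\alpha_3)$, and let $\Omega$ be the component of $U(\R)$ with these signs. Since $m<\alpha_i$, no solution lies on a line, and the norm $\max(|x_1|,|x_2|+|x_3|+|x_4|)$ equals the level. No point of $\Omega$ is square, because $x_1x_2x_3x_4<0$. Hence
\[
 \mathcal A_1(L)=N_1(L),\qquad \mathcal A(L)=\sum_{d\ge1}N(L/d).
\]
Theorem \ref{thm:main} and Dirichlet's hyperbola method give the expansions. The summation over $d$ raises the degree by one and divides the leading coefficient by $7$.

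It remains to compute
\[
 \tau(\Omega)=\int\frac{dw_2\,dw_3}{w_2w_3+w_2w_4+w_3w_4},
\]
taken over the triangle $w_2+w_3+w_4=1$, $w_i>0$. The denominator is $\frac13-\frac12r^2$, where $r$ is the distance from the centre. Polar coordinates give
\[
 \tau(\Omega)=2\sqrt3\int_0^{\pi/3}\log\frac{4\cos^2\theta\,\sin\theta}{\sin3\theta}\,d\theta .
\]
By the Fourier series of $\log|2\sin\theta|$, this equals $3L(2,\chi_{-3})$.
\end{proof}

On a doubly logarithmic plot, the leading term of $\mathcal P(L)$ has slope $-2+7/\log L$, which is still about $-1.1$ at $L=3130$. A fitted exponent well above $-2$ is therefore to be expected in the range examined in \cite{HS}.

\appendix

\section{Two volumes}\label{ap:volumes}

Use the logarithms of the sizes of the $v_j$ and $y_i$ as coordinates on $\R^7$, and denote them by the same letters. Then $d\xi=\frac18dv\,dy$ and $\log B=v_1+v_2+v_3$. By \eqref{eq:quadratic}, $2\log[a]=v_2+v_3-y_1-y_2$, and similarly for the other entries of $z$. For $j=1,2,3$, let $m_j$ be the larger of $y_1+y_{j+1}$ and the sum of the other two $y_i$. The slice $\log B=1$ of $\calC$ is then given by $y_i\ge0$ and $0\le v_j\le1-m_j$.

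For fixed $y$, inclusion--exclusion shows that $(v_1,v_2)$ ranges over a set of area
\[
 \tfrac12\Big((2-m_1-m_2-m_3)_+^2-\sum_{i<j}(1-m_i-m_j)_+^2\Big).
\]
Integrate this over $r=4$ variables $y_i$, or over $r=3$ variables with $y_1=0$. By homogeneity, the result is
\[
 V_r=\frac{2^{r+2}J_r-3J_r'}{(r+2)!},\qquad J_r=\int e^{-m_1-m_2-m_3}dy,\quad J_r'=\int e^{-m_1-m_2}dy .
\]
Since $m_1+m_2=\sum y_i+\max(|y_1-y_4|,|y_2-y_3|)$, we get $J_r'=1/3$ in both cases. To find $J_r$, order the $y_i$ decreasingly. Let $t_1,t_2,t_3$ be the successive differences and $t_4$ the least value. Then
\[
 m_1+m_2+m_3=2t_1+4t_2+5t_3+6t_4+\max(t_1,t_3).
\]
This gives $J_4=1/16$ and $J_3=3/32$, so that $V_4=1/240$ and $V_3=1/60$. For the measures used in Proposition \ref{prop:smooth}, the two slices have volumes $\frac38V_4=\frac1{640}$ and $\frac18V_3=\frac1{480}$.

\end{document}
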